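# Matching with substitutes and complements: a characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies markets in which a contract may need several signatories, such as a firm and a team of workers. Each agent's choice among contracts is substitutable and obeys the law of aggregate demand. We determine exactly which market structures guarantee a stable outcome: one hypergraph built from the structure must be normal. The condition can be tested in polynomial time. It is also necessary and sufficient for competitive equilibrium under transfers and gross substitutes. In many-to-one matching we obtain an existence theorem for markets that mix complementary and substitutable firms.

## 1 Introduction

Matching theory offers two kinds of existence theorems. The first restricts each firm's preference: a stable matching exists if workers are substitutes (Kelso and Crawford, 1982; Roth, 1984; Hatfield and Milgrom, 2005). The second allows complements and restricts how the firms' acceptable sets overlap. Huang (2022a) proves existence when preferences are complementary and these sets form a balanced matrix. Huang (2022b, 2023) gives related conditions for general preferences.

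Neither kind covers a market with both sorts of employer. A firm that needs a team violates substitutability. Conversely, take an ordinary firm with two positions that ranks $w_1$ above $w_2$ above $w_3$. Its acceptable sets include

$$\{w_1,w_2\},\qquad \{w_2,w_3\},\qquad \{w_1,w_3\}. \tag{1.1}$$

They form an odd cycle, so this firm alone violates the balancedness and unimodularity conditions of those three papers.

This paper characterizes when the two can coexist. Complementarity is located inside contracts, since a contract is signed only if all its signatories agree. Substitution is located across contracts. Some agents, such as workers, can hold only one contract. The others may have any substitutable choice function that obeys the law of aggregate demand.

Our main theorem says that unit demand is the worst case. Split each agent into *seats*, where a seat handles some of the agent's contracts and can hold one of them. A stable outcome exists for all preferences if and only if every such splitting gives a normal hypergraph. There are exponentially many splittings, but they can all be checked by examining a single hypergraph. The same condition characterizes the existence of competitive equilibrium when transfers are allowed.

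Section 4 applies the theorem to many-to-one matching. It gives one balancedness condition that contains Huang's balancedness and total unimodularity theorems, together with the classical existence theorem under the law of aggregate demand.

### 1.1 Related literature

The case in which every agent has unit demand is known. Existence on normal hypergraphs follows from Boros and Gurvich (1996) and Aharoni and Holzman (1998). Its counterpart for coalitional games is due to Kaneko and Wooders (1982) and Le Breton, Owen and Weber (1992). Our necessity argument uses the cyclic orientations familiar from this literature. The contribution here is the treatment of agents who choose several contracts.

Multilateral contracts were introduced by Hatfield and Kominers (2015). Bando and Hirai (2021) characterize the structures that guarantee stability under *unrestricted* preferences, and obtain an acyclicity condition. Huang (2022b) asks whether balancedness gives a similar characterization for firm-worker hypergraphs and shows that it does not. Hatfield and Kojima (2008) show that substitutability cannot be relaxed if the rest of the market is unrestricted. Danilov and Koshevoy (2023) simplify choice functions by cloning agents together with their contracts. Our splittings copy no contract.

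Like Huang (2023) and Nguyen and Vohra (2018), we begin with a fractional solution. Such solutions go back to Scarf (1967), and were developed by Aharoni and Fleiner (2003), Alkan and Gale (2003), and Che, Kim and Kojima (2019). We extend choice functions to fractional offers by the threshold formula of Lovász (1983). The new step shows that a suitable fractional solution is a vertex of the polytope of some splitting. The part on transfers uses discrete convexity (Danilov and Koshevoy, 2004; Baldwin and Klemperer, 2019).

Section 2 gives the model, Section 3 the characterization, and Section 4 the application. The Appendix contains the proofs.

## 2 Model

A **market structure** consists of a finite set $I$ of agents, a finite set $X$ of contracts, a nonempty set $N(x)\subseteq I$ of signatories for each contract $x$, and a set $U\subseteq I$ of **unit-demand** agents. Agents outside $U$ are **flexible**. Let $X_i=\{x: i\in N(x)\}$, and write $Y_i=Y\cap X_i$ for $Y\subseteq X$.

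Agent $i$ chooses $C_i(S)\subseteq S$ from each $S\subseteq X_i$. A profile of choice functions is **admissible** if, for all $i$ and all $S'\subseteq S\subseteq X_i$:

- $C_i(S)\cap S'\subseteq C_i(S')$ (substitutability);
- $|C_i(S')|\le |C_i(S)|$ (law of aggregate demand);
- $|C_i(S)|\le 1$ if $i\in U$.

The first two properties imply

$$C_i(S)\subseteq S'\subseteq S\quad\Longrightarrow\quad C_i(S')=C_i(S). \tag{2.1}$$

They also imply that, for $x\notin S$,

$$C_i(S\cup\{x\})\ \text{ equals }\ C_i(S),\ \text{ or }\ C_i(S)\cup\{x\},\ \text{ or }\ (C_i(S)\setminus\{u\})\cup\{x\}\ \text{ for some } u\in C_i(S). \tag{2.2}$$

**Definition 1.** An outcome $Y\subseteq X$ is **individually rational** if $C_i(Y_i)=Y_i$ for all $i$. A nonempty set $Z\subseteq X\setminus Y$ **blocks** $Y$ if $Z_i\subseteq C_i(Y_i\cup Z_i)$ for all $i$. An outcome is **stable** if it is individually rational and unblocked.

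By substitutability, every contract in a blocking set blocks on its own. It therefore suffices to consider single contracts.

In the version with transfers, agent $i$ has a valuation $v_i:2^{X_i}\to\mathbb R\cup\{-\infty\}$ with $v_i(\emptyset)=0$. For $i\in U$, sets of two or more contracts have value $-\infty$. Given payments $p_{xi}$, agent $i$ demands the sets $S$ that maximize $v_i(S)-\sum_{x\in S}p_{xi}$.

Write $\mathbf 1_S$ for the indicator vector of $S$ and $e_x$ for a unit vector. A polytope with 0–1 vertices is **matroidal** if each of its edges is parallel to some $e_x$ or $e_x-e_{x'}$. A valuation satisfies **gross substitutes** if, at all payments, the indicator vectors of the demanded sets have a matroidal convex hull. This is a standard equivalent form of the Kelso–Crawford condition (Fujishige and Yang, 2003; Baldwin and Klemperer, 2019).

**Definition 2.** A **competitive equilibrium** is an outcome $Y$ with payments such that $\sum_{i\in N(x)}p_{xi}=0$ for every $x\in X$ and each agent $i$ demands $Y_i$.

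## 3 Result

### 3.1 Existence theorem

A **seat system** is a finite set of contracts together with a family of subsets called seats. Its **polytope** consists of the vectors $y$ with coordinates in $[0,1]$ such that $y(s):=\sum_{x\in s}y_x\le1$ for every seat $s$. The system is **normal** if all vertices of this polytope are integral.

Two contracts are adjacent in the **conflict graph** if they share a seat. A hole is a chordless cycle of length at least four. An antihole is the complement of a hole.

**Fact 1** (Lovász, 1972; Chvátal, 1975; Chudnovsky et al., 2006). A seat system is normal if and only if every clique of two or more contracts lies in a seat, and the conflict graph has no odd hole and no odd antihole of length at least seven.

Both requirements can be tested in polynomial time. The first uses Gilmore's criterion (Berge, 1989, Chapter 1), and the second uses the algorithm of Chudnovsky et al. (2005).

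**Definition 3.** A **splitting** of a market structure is a seat system on $X$ obtained by partitioning each $X_i$ into seats, where each unit-demand agent has the single seat $X_i$.

To **attach a hub** to a set $Z$ of contracts, add two auxiliary contracts $x',x''$ for each $x\in Z$. Then add the seats $\{x,x'\}$ and $\{x',x''\}$ for each $x\in Z$, and the seat $\{x'':x\in Z\}$.

**Definition 4.** The **test system** of a market structure has the seat $X_i$ for each $i\in U$, and a separate hub attached to $X_i$ for each $i\notin U$.

**Theorem 1.** For every market structure, the following are equivalent.

- (a) Every admissible profile has a stable outcome.
- (b) Every profile of gross-substitutes valuations has a competitive equilibrium.
- (c) Every splitting is normal.
- (d) The test system is normal.

In particular, whether a structure guarantees stability can be decided in polynomial time.

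**Example 1.** Consider the structure behind the counterexample of Che, Kim and Kojima (2019). Workers $w_1,w_2$ have unit demand. Contract $x$ joins firm $f$ with both workers. Contracts $a$ and $b$ join a flexible firm $g$ with $w_1$ and with $w_2$, respectively.

If $g$ puts $a$ and $b$ in one seat, then $\{x,a,b\}$ is a clique contained in no seat. The test system detects this through the hole $x,a,a',a'',b'',b',b$ of length seven.

### 3.2 Relation to earlier conditions

If $U=I$, there is only one splitting, and Theorem 1 reduces to the known results on normal hypergraphs. If every contract has two signatories, each splitting is a multigraph whose vertices are the seats. Condition (c) then holds exactly when the agents can be divided into two sides. So the existence theorem for many-to-many matching under the law of aggregate demand is another special case, as is the bipartiteness characterization of Abeledo and Isaak (1991).

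The theorem has two limits. First, two-sided markets with bilateral contracts have stable outcomes even without the law of aggregate demand (Roth, 1984; Fleiner, 2003). Our proof uses that law, and we do not know whether (c) suffices without it. Second, the proof gives no efficient way to find a stable outcome. This is to be expected, since the search problem is PPAD-hard already on normal structures with $U=I$ (Csáji, 2026).

### 3.3 Sketch of the proof

The central step is (c) $\Rightarrow$ (a). A substitutable choice function need not behave like any fixed collection of seats. It does behave like one along an increasing sequence of offer sets. By (2.2), each newly offered contract is rejected, opens a new seat, or takes over the seat of the contract it displaces.

We use a fixed point to select one such sequence for each agent. A perturbation makes the fixed point nondegenerate, which forces the resulting fractional outcome to be a vertex. The following statement holds in every market structure.

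**Proposition 1.** For every admissible profile there exist a splitting, a vertex $y$ of its polytope, and nested sets $S_i^0\subseteq\dots\subseteq S_i^{r_i}\subseteq X_i$ for each agent $i$, such that:

1. the restriction $y|_{X_i}$ is a convex combination of the vectors $\mathbf 1_{C_i(S_i^k)}$, $0\le k\le r_i$;
2. every contract $x$ belongs to $S_i^0$ for some $i\in N(x)$.

If $y$ is integral, it is the indicator vector of a stable outcome.

Under (c) the vertex is integral, so (a) follows. The other implications are proved in Sections 5.2–5.4.

## 4 Application

We now turn to the many-to-one model of Huang (2022a). Each worker $w\in W$ strictly ranks the firms and unemployment. Each firm $f$ strictly ranks the subsets of $W$, and $Ch_f(S)$ is its best subset of $S$. A nonempty set $A$ is **acceptable** if $Ch_f(A)=A$.

A matching $\mu$ is stable if no worker prefers unemployment to her assignment and

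$$Ch_f(\{w: f\succeq_w\mu(w)\})=\mu(f)\quad\text{for every firm } f. \tag{4.1}$$

This is equivalent to individual rationality together with the absence of blocking coalitions.

Describe each firm in any one of the following ways that applies to it, and associate with it a set $D_f\subseteq\{0,\pm1\}^W$.

- **Additive.** The union of two disjoint acceptable sets is acceptable. This includes all complementary preferences (Huang, 2022a). Here $D_f$ consists of the indicator vectors of the acceptable sets.
- **Team-substitutable.** The firm has pairwise disjoint nonempty teams. It has a choice function $C_f$ over teams that is substitutable and obeys the law of aggregate demand. From $S$ it hires the members of the teams in $C_f(\{T:T\subseteq S\})$. Here $D_f$ consists of the vectors $\mathbf 1_T$ and $\mathbf 1_T-\mathbf 1_{T'}$ for distinct teams $T,T'$. An ordinary firm is the case of one-worker teams.
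- **Arbitrary.** Here $D_f$ is the demand type of Huang (2023). It consists of the nonzero vectors $\mathbf 1_{Ch_f(S)}-\mathbf 1_{Ch_f(S')}$ with $S'\subset S$.

A $0,\pm1$ matrix is **balanced** if, in every square submatrix with exactly two nonzero entries per row and column, the entries sum to a multiple of four. This can be tested in polynomial time (Conforti et al., 2001).

**Theorem 2.**

1. If the vectors in $\bigcup_f D_f$ form a balanced matrix, a stable matching exists for all preferences of the workers.
2. Fix pairwise disjoint teams for each firm. Form the structure with one contract for each firm and each of its teams, in which workers have unit demand and firms are flexible. A stable matching exists for all team-substitutable preferences with these teams, and all preferences of the workers, if and only if the test system is normal.

Part 1 contains three earlier results.

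- With additive firms only, it gives Theorems 1 and 3 of Huang (2022a). His Theorem 2 follows by entering independent subsidiaries as separate firms, since (4.1) then separates across subsidiaries.
- With arbitrary firms only, it gives the theorem of Huang (2023), because totally unimodular matrices are balanced.
- With ordinary firms only, the condition always holds. This is the classical theorem under the law of aggregate demand.

**Example 2.** Start with the complementary firms of Example 3 in Huang (2022a). Their acceptable sets with more than one worker are

$$\{w_1,w_2,w_3,w_4\},\quad\{w_1,w_2\},\quad\{w_1,w_3\},\quad\{w_1,w_4\}.$$

These do not form a totally unimodular matrix. Add a firm that accepts only $\{w_5,w_6\}$, an ordinary firm hiring among $w_1,w_5,w_7$, and an ordinary firm hiring among $w_2,w_6$. The first ordinary firm may have two positions and so contain a cycle like (1.1).

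To check balancedness, consider a cycle of workers in which each linking column has exactly two nonzero entries on the cycle. There are three possibilities:

- The cycle uses only difference columns, and the entries sum to zero.
- It consists of two teams on two of $w_1,\dots,w_4$, and the entries sum to four.
- It runs from $w_1$ through $w_5,w_6,w_2$ and back, possibly visiting $w_7$. It cannot visit $w_3$ or $w_4$, because the large team would then contain three of its workers. So it has two teams, and the entries sum to four.

Hence a stable matching always exists.

## 5 Appendix

### 5.1 Proof of Proposition 1

**Step 1: a perturbed fixed point.** Let $P=\{(x,i):i\in N(x)\}$. For $a\in[0,1]^P$, interpret $a_{xi}$ as the fraction of time for which $x$ is offered to $i$. Let $c_{xi}(a)$ be the Lebesgue measure of

$$\big\{\theta\in(0,1):\ x\in C_i(\{u\in X_i:a_{ui}>\theta\})\big\}.$$

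The function $c$ is continuous, and $0\le c_{xi}(a)\le a_{xi}$.

Fix $\eta\in\mathbb R^P$. There is an $a$ such that, for every $x$,

$$\max_{i\in N(x)}a_{xi}=1,\qquad a_{xi}>0\ \Longrightarrow\ c_{xi}(a)+\eta_{xi}=\min_{j\in N(x)}\big(c_{xj}(a)+\eta_{xj}\big). \tag{5.1}$$

To see this, let $\pi=(\pi_x)$ range over profiles of probability distributions on the sets $N(x)$, and put $a_{xi}=\pi_{xi}/\max_j\pi_{xj}$. Map $\pi$ to the set of profiles supported on the minimizers in (5.1). This correspondence has nonempty convex values and a closed graph, so Kakutani's theorem applies.

**Step 2: nondegeneracy.** A *type* of a solution $a$ consists of:

- a signatory $\rho(x)$ with $a_{x\rho(x)}=1$, for each $x$;
- the set $J=\{(x,i):i\ne\rho(x),\ a_{xi}>0\}$;
- a linear order on $J$ along which $a$ is nonincreasing.

There are finitely many possible types. Fix one. For agent $i$, list the contracts $x$ with $(x,i)\in J$ in order as $x_1,\dots,x_r$. Put

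$$S_i^k=\{x:\rho(x)=i\}\cup\{x_1,\dots,x_k\},\qquad B_i^k=C_i(S_i^k),\qquad d_{x_ki}=\mathbf 1_{B_i^k}-\mathbf 1_{B_i^{k-1}}.$$

Write $a_k=a_{x_ki}$, with $a_0=1$ and $a_{r+1}=0$. For points of this type, and for their limits,

$$(c_{xi}(a))_{x\in X_i}=\sum_{k=0}^r(a_k-a_{k+1})\mathbf 1_{B_i^k}=\mathbf 1_{B_i^0}+\sum_{k=1}^r a_k\,d_{x_ki}. \tag{5.2}$$

For $t\in\mathbb R^J$, let $z^i(t)=\sum_{x:(x,i)\in J}t_{xi}d_{xi}$. Define a linear map $M:\mathbb R^J\to\mathbb R^J$ by

$$(Mt)_{xi}=z^i(t)_x-z^{\rho(x)}(t)_x .$$

By (5.1) and (5.2), a solution of this type satisfies

$$M(a|_J)=b+(\eta_{x\rho(x)}-\eta_{xi})_{(x,i)\in J},$$

where $b$ depends only on the type. The last term is a surjective linear function of $\eta$. So if $M$ is singular, solutions of this type occur only for $\eta$ in a proper affine subspace.

Choose a sequence $\eta^n\to0$ avoiding these finitely many subspaces. Pass to a subsequence along which the solutions have one type and converge to some $a$. The map $M$ of this type is nonsingular.

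In the limit, $c_{xi}(a)=\min_jc_{xj}(a)$ for every $(x,i)$. For coordinates that are positive along the sequence, this follows from (5.1). For the others it holds because $c_{xi}(a)=0$. Call the common value $y_x$. Property 1 follows from (5.2), and property 2 holds with $i=\rho(x)$.

Let $L_i$ be the span of the vectors $d_{xi}$. We claim that

$$z\in\mathbb R^X\ \text{ and }\ z|_{X_i}\in L_i\ \text{ for all } i\quad\Longrightarrow\quad z=0. \tag{5.3}$$

Indeed, there is then a $t\in\mathbb R^J$ with $z|_{X_i}=z^i(t)$ for all $i$. Each coordinate of $Mt$ equals $z_x-z_x=0$. Hence $t=0$ and $z=0$.

**Step 3: the seats.** Fix agent $i$. Give each contract of $B_i^0$ its own seat, and call these seats *initial*. For $k=1,\dots,r$, apply (2.2):

- if $B_i^k=B_i^{k-1}$, do nothing;
- if $x_k$ is added, open a new seat for it;
- if $x_k$ replaces $u$, put $x_k$ in the seat of $u$.

A contract is seated at most once, since $x_k\notin S_i^{k-1}$. Each $B_i^k$ contains exactly one contract from every seat opened by step $k$. By (5.2), $y$ therefore vanishes on unseated contracts, $y(s)\le1$ for every seat, and $y(s)=1$ for every initial seat.

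The nonzero vectors $d_{xi}$ are the differences between successive occupants of a seat, together with the unit vector of the first occupant of each non-initial seat. Consequently,

$$L_i=\{z\in\mathbb R^{X_i}: z \text{ vanishes on unseated contracts, and } z(s)=0\text{ for every initial seat } s\}. \tag{5.4}$$

If $i$ is flexible, give each unseated contract its own seat. If $i\in U$, at most $|B_i^r|\le1$ seats were opened, and we use the single seat $X_i$. This defines a splitting whose polytope contains $y$.

Suppose that $y+z$ and $y-z$ both lie in this polytope. Then $z$ vanishes wherever $y$ does, and $z(s)=0$ whenever $y(s)=1$. By (5.4), $z|_{X_i}\in L_i$ for every $i$. By (5.3), $z=0$. Thus $y$ is a vertex.

**Step 4: stability.** Suppose $y=\mathbf 1_Y$. A 0–1 vector that is a convex combination of 0–1 vectors equals one of them. So each agent $i$ has some $k$ with $Y_i=C_i(S_i^k)$, and (2.1) gives $C_i(Y_i)=Y_i$.

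For $x\notin Y$, take $i=\rho(x)$. Then $Y_i\cup\{x\}\subseteq S_i^k$, so (2.1) gives $C_i(Y_i\cup\{x\})=Y_i$. Hence $x$ does not block. ∎

### 5.2 Proof that (a) implies (c)

Suppose some splitting is not normal. By Fact 1, there is a set $K$ of $n\geq 3$ contracts that lies in no seat and is a clique, an odd hole or an odd antihole. We number it cyclically as $x_1,\dots,x_n$ so that the following holds.

> (∗) For every independent set $Y\subseteq K$, some $x_j\notin Y$ has no neighbour in $Y$ except possibly $x_{j-1}$.

- For a clique, any numbering works, because $|Y|\le1$.
- For an odd hole, use its cyclic order. Since $n$ is odd, some consecutive $x_j,x_{j+1}$ both lie outside $Y$, and this $x_j$ works.
- For an odd antihole, write $K=\{u_l:l\in\mathbb Z_n\}$, where the nonadjacent pairs are $\{u_l,u_{l+1}\}$. Put $x_j=u_{2j}$. Every independent set lies in some $\{u_l,u_{l+1}\}$, and then $u_{l+2}$ works.

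Each seat $s$ misses a member of $K$. Starting after that member, go once around the cycle and rank later members of $s\cap K$ higher. Then $x_j$ is ranked above $x_{j-1}$ in every seat containing both.

Let each agent choose the best available member of $K$ in each of its seats, and nothing else. This profile is admissible. An individually rational outcome $Y$ is an independent subset of $K$. Every signatory of the contract $x_j$ given by (∗) chooses it when it is added to $Y$. So $x_j$ blocks, and no outcome is stable. ∎

### 5.3 Proof that (c) and (d) are equivalent

Path lengths count edges.

**Lemma 1.** Let $H$ be a seat system with conflict graph $G$, and let $Z$ be a set of its contracts. The following are equivalent.

- (i) Attaching a hub to $Z$ gives a normal system.
- (ii) For every partition of $Z$, adding its parts as seats gives a normal system.
- (iii) $H$ is normal, and every induced path of $G$ between distinct members of $Z$ has odd length.

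*Proof.* **(i) or (ii) implies (iii).** To see that $H$ is normal, set the auxiliary coordinates to zero in case (i), and use singleton parts in case (ii).

Suppose an even induced path joins distinct $a,b\in Z$. In case (i), adding $a',a'',b'',b'$ closes it to an odd hole. In case (ii), use the part $\{a,b\}$ and singletons. The path then closes to an odd hole or to a triangle contained in no seat. Each conclusion contradicts Fact 1.

**(iii) implies (i).** Every clique containing an auxiliary contract lies in an added seat.

In an antihole of length at least seven, every vertex has at least four neighbours, and they do not form a clique. This excludes the contracts $x'$, and then also the contracts $x''$.

A hole containing an auxiliary contract consists of a path $a,a',a'',b'',b',b$ of length five and an induced $a$–$b$ path in $G$. Its length is even by (iii). Fact 1 now gives (i).

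**(iii) implies (ii).** Fix a partition. Call an edge of the enlarged conflict graph *new* if it is not in $G$. If $ab$ is new, then

$$\text{every common neighbour of } a \text{ and } b \text{ lies in their part of } Z. \tag{5.5}$$

Otherwise that neighbour would give an induced $a$–$b$ path of length two in $G$. Hence a clique with a new edge lies in an added seat. A clique without one is a clique of $G$.

Consider a hole with a new edge. Its new edges are pairwise disjoint, since two adjacent ones would lie in one part and create a chord. Deleting them leaves equally many induced paths of $G$, each with distinct ends in $Z$. These paths are odd, so the hole is even.

Finally, consider an odd antihole $\{u_l:l\in\mathbb Z_n\}$ with $n\ge7$, labelled as in Section 5.2. Suppose $u_0u_d$ is new, where by symmetry $2\le d\le(n-1)/2$. If $d\le n-5$, then $u_{d+2}$ and $u_{d+3}$ are nonadjacent common neighbours of $u_0$ and $u_d$, contrary to (5.5). In particular, no edge $u_lu_{l+2}$ is new.

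The only remaining case is $n=7$, $d=3$. Then $u_0,u_5,u_3$ is an induced path of length two in $G$, contrary to (iii). Fact 1 gives (ii). ∎

Apply Lemma 1 with $Z=X_i$ to one flexible agent at a time. At each stage, agents already treated have hubs, and the remaining flexible agents are split arbitrarily. This turns (c) into (d) through a sequence of equivalences. ∎

### 5.4 Proof that (b) and (c) are equivalent

We use the matroid intersection theorem in the following form: the intersection of two matroidal polytopes has only integral vertices (Edmonds, 1970; Danilov and Koshevoy, 2004).

**Lemma 2.** Let $R\subseteq[0,1]^X$ be an integral polytope and let $Z\subseteq X$. Suppose $R\cap\{y_a+y_b\le1\}$ is integral for all distinct $a,b\in Z$. Then $R\cap\{y:y|_Z\in Q\}$ is integral for every matroidal polytope $Q\subseteq[0,1]^Z$.

*Proof.* No edge of $R$ joins a vertex with $y_a=y_b=0$ to one with $y_a=y_b=1$. Otherwise its midpoint would be a fractional vertex of $R\cap\{y_a+y_b\le1\}$. So along any edge of $R$, at most one coordinate in $Z$ rises and at most one falls.

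Let $y$ be a vertex of $R\cap\{y:y|_Z\in Q\}$, and let $F$ be the smallest face of $R$ containing it. Projection onto $Z$ is injective on $F$. Otherwise we could move from $y$ in two opposite directions within $F$ without changing $y|_Z$.

The image $F'$ of $F$ is therefore matroidal, and $y|_Z$ is a vertex of $F'\cap Q$. Thus $y|_Z$ is integral, and so is a vertex of $F'$. Its preimage $y$ is a vertex of $F$, and hence integral. ∎

**(c) implies (b).** Maximize $\sum_{i,S}\lambda_{iS}v_i(S)$, summing over sets of finite value, subject to

$$\lambda\ge0,\qquad \sum_S\lambda_{iS}=1\ \ (i\in I),\qquad \sum_{S\ni x}\lambda_{iS}=y_x\ \ (i\in N(x)),$$

with $y$ free. This linear program is feasible and bounded. Its dual provides payments with $\sum_{i\in N(x)}p_{xi}=0$. By complementary slackness, an optimal $y$ satisfies $y|_{X_i}\in Q_i$ for every $i$, where $Q_i$ is the convex hull of the sets that $i$ demands at these payments. It suffices to find an integral vector with this property.

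Number the flexible agents $1,\dots,m$. Given a splitting, replace the seat constraints of agents $1,\dots,k$ by the constraints $y|_{X_i}\in Q_i$. We claim that the resulting polytope is integral for every splitting.

For $k=0$ this is (c). For the inductive step, let $R$ be the polytope at stage $k$ with agent $k+1$ split into singletons. Adding a constraint $y_a+y_b\le1$ with $a,b\in X_{k+1}$ gives the stage-$k$ polytope of another splitting, which is integral. Lemma 2 then gives the claim for $k+1$.

For $i\in U$, the polytope $Q_i$ is a face of the simplex defined by $i$'s seat. Imposing these remaining constraints therefore selects a face of the stage-$m$ polytope. This face contains the optimal $y$, so it has an integral vertex. That vertex and $p$ form a competitive equilibrium.

**(b) implies (c).** Suppose the polytope of some splitting has a fractional vertex $y^*$. Choose $\omega\in\mathbb R^X$ so that $y^*$ uniquely maximizes $\omega\cdot y$ on the polytope.

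Set $v_i(S)=\sum_{x\in S}\omega_x/|N(x)|$ if $S$ has at most one contract in each of $i$'s seats, and $v_i(S)=-\infty$ otherwise. The demand polytopes are faces of a product of simplices, so these valuations satisfy gross substitutes.

In an equilibrium $(Y,p)$, the vector $\mathbf 1_{Y_i}$ would maximize $i$'s linear payoff over that product, which contains $y^*|_{X_i}$. Summing over agents cancels the payments and gives $\omega\cdot\mathbf 1_Y\ge\omega\cdot y^*$. Since $\mathbf 1_Y$ lies in the polytope of the splitting, this is a contradiction. ∎

### 5.5 Proof of Theorem 2

**The associated market.** Create a contract $(f,A)$ for each acceptable set $A$ of an additive or arbitrary firm $f$, and for each team $A$ of a team-substitutable firm $f$. Its signatories are the workers in $A$, together with $f$ unless $f$ is described as additive.

A worker has unit demand and rejects contracts with firms she ranks below unemployment. She ranks the remaining contracts by her preference over firms, and ranks contracts with the same firm by that firm's preference. An arbitrary firm has unit demand and follows its own ranking. A team-substitutable firm is flexible and uses $C_f$. This profile is admissible.

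**Stable outcomes give stable matchings.** Let $Y$ be stable. Let $\mu(f)$ be the union of the sets in $f$'s contracts in $Y$, and put $W_f=\{w:f\succeq_w\mu(w)\}$. No worker prefers unemployment to her assignment. We verify (4.1).

An additive firm has at most one contract in $Y$. Two such contracts $(f,A)$ and $(f,A')$ would have disjoint sets. Then $A\cup A'$ would be acceptable and preferred by $f$ to both, so $(f,A\cup A')$ would block.

Thus $\mu(f)$ is acceptable or empty whenever $f$ is additive or arbitrary. Suppose $A=Ch_f(W_f)$ differs from $\mu(f)$. Then $A$ is acceptable and $A\succ_f\mu(f)$. Every signatory prefers $(f,A)$ to its current position, so $(f,A)$ blocks, a contradiction.

Now let $f$ be team-substitutable, and identify its contracts with its teams. Let $\mathcal S$ be the set of its teams contained in $W_f$. Because teams are disjoint, every member of a team $T\in\mathcal S\setminus Y_f$ strictly prefers $f$ to her assignment. Stability therefore makes $f$ reject $T$ from $Y_f\cup\{T\}$, and hence from $\mathcal S$. So $C_f(\mathcal S)\subseteq Y_f\subseteq\mathcal S$, and (2.1) gives $C_f(\mathcal S)=Y_f$. This is (4.1).

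**Part 1.** Take $y$ from Proposition 1. It suffices to show that $y$ is integral.

We first record a property of arbitrary firms, whose analogue for schedule matchings appears in Huang (2022b). If $y$ is positive on both $(f,A)$ and $(f,A')$, with $A\succ_fA'$, then

$$Ch_f(A\cup A')=A,\qquad\text{and hence}\qquad \mathbf 1_A-\mathbf 1_{A'}\in D_f. \tag{5.6}$$

Suppose instead that $B=Ch_f(A\cup A')\succ_f A$. By property 2, some signatory $i$ of $(f,B)$ has this contract in all of its sets $S_i^k$. This agent is $f$ or a worker in $A\cup A'$. It has unit demand, is a signatory of $(f,A)$ or $(f,A')$, and ranks that contract below $(f,B)$. It therefore never chooses that contract, which contradicts property 1.

Suppose now that $y$ is fractional. Its restriction to its support is a fractional vertex of the polytope of the restricted seat system. Balanced 0–1 matrices have integral packing polytopes (Fulkerson, Hoffman and Oppenheim, 1974). So the support contains distinct contracts $x_1,\dots,x_n$, with $n\ge3$ odd, and there are seats $s_1,\dots,s_n$ with

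$$s_j\cap\{x_1,\dots,x_n\}=\{x_j,x_{j+1}\}\qquad(\text{indices modulo } n).$$

Each contract lies in at most one seat of a firm, so no two consecutive $s_j$ belong to firms. Let $V$ be the set of workers whose seats occur among the $s_j$. Then $|V|\ge2$, and their seats cut the cycle into $|V|$ segments of two kinds.

- A segment with one contract $(f,A)$ gives the column $\mathbf 1_A\in D_f$. On $V$ it has two entries $+1$ and no other nonzero entry.
- A segment with two contracts $(f,A),(f,A')$, joined by a seat of $f$, gives the column $\mathbf 1_A-\mathbf 1_{A'}$. Up to sign it lies in $D_f$, by definition or by (5.6). On $V$ it has one $+1$, one $-1$ and no other nonzero entry.

Since $n$ is odd, the number of segments of the first kind is odd. The columns are distinct: they have different supports in $V$ if $|V|\ge3$, and are of different kinds if $|V|=2$. They form a square submatrix with two nonzero entries in each row and column, whose entries sum to $2$ modulo $4$. This contradicts balancedness.

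**Part 2.** Sufficiency follows from Theorem 1 and the passage from stable outcomes to stable matchings above.

For necessity, take the profile of Section 5.2. A worker has at most one contract with each firm, so her ranking of contracts is a ranking of firms. Each firm's choice also comes from a strict preference over sets of workers. To construct it, give the teams in $K$ positive values that respect the ranking within each seat. Value a set of workers by adding, over seats, the value of the best such team it contains. Subtract a sufficiently small cost per worker, and break remaining ties arbitrarily.

A stable matching would assign each firm a union of its teams, and so would define an individually rational outcome. By Section 5.2, some contract $(f,T)$ blocks this outcome. Then every worker in $T$ prefers $f$ to her assignment, and $Ch_f(\mu(f)\cup T)\neq\mu(f)$. This contradicts (4.1). ∎
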